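# Ergodic properties of Brownian motion in an arbitrary trap: universal bounds across the Wiener to Ornstein–Uhlenbeck crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ergodic parameter $\epsilon(\Delta)$ measures the scatter of the time-averaged mean squared displacement (MSD) of a trapped particle. Its crossover from free to trapped diffusion is known for the harmonic trap, where the motion is Gaussian. We bound $\epsilon$ without assuming Gaussian statistics or knowing the potential. The bounds involve the time $\theta=M(\Delta)/2D$, where $M$ is the MSD and $D$ the short-time diffusion coefficient. For every observable of every equilibrium Markov process, records of long duration $\mathcal T$ obey $\mathcal T\epsilon\ge0.455\,\theta$ at all lags. The best possible constant is at most 1. In one dimension we obtain a bound with an optimal prefactor, valid for any finite number of frames and with tracking errors. For convex one-dimensional traps an upper bound of the same order holds, so that the crossover law $\epsilon\asymp\theta/\mathcal T$ is universal up to numerical factors.

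## I. Introduction

Experiments on trapped colloids replace ensemble averages by time averages over finite records. The ergodic parameter $\epsilon(\Delta)$, which is the relative variance of the time-averaged MSD at lag $\Delta$, quantifies the resulting error. Goerlich et al. [1] calculated it at all lags for a harmonic optical trap. They measured its crossover from linear growth in the Wiener regime to a plateau in the Ornstein–Uhlenbeck regime, and used the agreement as a test of ergodicity.

Related exact results cover free and fractional Brownian motion [2–4], linear Langevin dynamics [5], and Ornstein–Uhlenbeck processes with various initial conditions [6,7]. Ref. [8] gives a recent account. These calculations rely on Wick's theorem, which reduces four-time correlations to two-time ones. The reduction fails in an anharmonic trap, and the effect of walls on $\epsilon$, for instance, has been studied by simulation [9].

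Model-independent bounds on self-averaging exist for other observables. Dechant, Garnier-Brun and Sasa [10] proved that, at equilibrium, the correlation time of a function of the instantaneous state is at least its variance divided by its diffusion coefficient. Finite-time versions [11] and concentration bounds for currents [12] have followed. These results do not cover a squared displacement, which couples two times separated by a finite lag.

In this article we show that detailed balance alone forces a minimal value of $\epsilon$, set by the MSD, at every lag. We then sharpen this bound in one dimension and complement it with an upper bound for convex traps. To our knowledge these are the first such bounds that hold independently of the potential. The work is analytical, and the proofs are given in the Appendices.

## II. Wiener vs. Ornstein–Uhlenbeck crossover beyond the harmonic trap

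By an *equilibrium process* we mean a stationary Markov process $X_t$ that satisfies detailed balance. Its propagator $P_t$ is then self-adjoint for the stationary average $\langle\cdot\rangle$. The recorded signal $x_t=x(X_t)$ is any non-constant observable that has a finite fourth moment and is continuous in mean square. This setting includes overdamped motion in any dimension, a bead coupled to hidden overdamped variables, and reversible jump processes.

For a record of duration $\mathcal T$, put $L=\mathcal T-\Delta$ and

$$
\overline{\delta x^2(\Delta)}=\frac FL,\qquad F=\int_0^L(x_{t+\Delta}-x_t)^2\,dt .\tag{1}
$$

With $M(\Delta)=\langle(x_\Delta-x_0)^2\rangle$, the ergodic parameter is

$$
\epsilon(\Delta)=\frac{\operatorname{Var}F}{L^2M(\Delta)^2}.\tag{2}
$$

The spectral theorem gives

$$
M(t)=2\int(1-e^{-\lambda t})\,w(d\lambda)\tag{3}
$$

for a finite positive measure $w$ on $[0,\infty)$. Thus $M$ is bounded, nondecreasing and concave. We define $2D=M'(0)$, so that $M(t)\le2Dt$, and introduce

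$$
\theta(\Delta)=\frac{M(\Delta)}{2D}\le\Delta .\tag{4}
$$

This is the time that a free particle would need to reach the same MSD. It equals $\Delta$ at short lags and saturates at long ones.

The basic example is a bead with drag coefficient $\gamma$ in a potential $U$,

$$
dx_t=-\frac{U'(x_t)}{\gamma}\,dt+\sqrt{2D}\,dW_t,\qquad D=\frac{k_BT}{\gamma}.\tag{5}
$$

For $U=\kappa x^2/2$, the result of Ref. [1] can be written as

$$
\epsilon(\Delta)=\frac{4}{L^2M(\Delta)^2}\int_0^L(L-t)\left[\frac{M(t+\Delta)+M(|t-\Delta|)}2-M(t)\right]^2dt .\tag{6}
$$

For $L\gg\Delta$, its two limits are

$$
\epsilon\simeq\frac43\,\frac{\theta}{L}\quad(\Delta\ll\gamma/\kappa),\qquad\qquad\epsilon\simeq3\,\frac{\theta}{L}\quad(\Delta\gg\gamma/\kappa).\tag{7}
$$

The harmonic crossover of $\epsilon$ therefore follows that of $\theta$. We now determine how much of this property survives when Eq. (6) no longer holds.

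## III. Speed of self-averaging: lower bounds

We write $[y]_+=\max(y,0)$ and define

$$
A=\frac12+\frac{4\mathcal G}{\pi}-\frac\pi4=0.8808\ldots,
$$

where $\mathcal G=0.915965\ldots$ is Catalan's constant.

*(i) For every equilibrium process, every $\mathcal T\ge2\Delta$ and every $s>0$,*

$$
\epsilon(\Delta)\ge\frac92\,\frac{\mathcal T-2\Delta}{(\mathcal T-\Delta)^2}\;s\left[A-\frac{M(s)}{M(\Delta)}\right]_+^2 .\tag{8}
$$

The proof is given in Appendices A–C. If $D$ is finite, we may use $M(s)\le2Ds$ and choose $s=A\theta/3$. Since $2A^3/3>0.455$, this gives

$$
\boxed{\;\epsilon(\Delta)\ge0.455\;\frac{\mathcal T-2\Delta}{(\mathcal T-\Delta)^2}\;\frac{M(\Delta)}{2D}\;}\tag{9}
$$

No potential, and no number of hidden degrees of freedom, allows faster self-averaging at equilibrium. The constant cannot be raised above 1, as a two-state process shows (Appendix E). Eq. (8) does not involve $D$, so it remains useful when the free regime is too fast to be resolved.

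At short lags the same method yields the optimal constant. For finite $D$ and fixed $\mathcal T$,

$$
\liminf_{\Delta\to0}\frac{\mathcal T\epsilon(\Delta)}{\Delta}\ge\frac43 ,\tag{10}
$$

and the harmonic trap attains this value.

In one dimension a sharper statement is available, and it applies directly to sampled data. We call a process on the line *order-preserving* if $P_t$ maps nondecreasing functions to nondecreasing functions. Eq. (5) has this property for any potential with a locally Lipschitz force, because two solutions driven by the same noise cannot cross.

Let the position be recorded with time step $\delta$, and let $\Delta=k\delta$. The time-averaged MSD is now the mean of the $N$ squared displacements $(x_{n\delta+\Delta}-x_{n\delta})^2$, $0\le n<N$, and $\epsilon$ is its relative variance.

*(ii) For the position of every order-preserving equilibrium process, and for all $N$, $k$ and $\delta$,*

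$$
\boxed{\;\epsilon(\Delta)\ge\frac1{N^2}\sum_{n,n'=0}^{N-1}\left[1-\frac{M(|n-n'|\delta)}{M(\Delta)}\right]_+^2\;}\tag{11}
$$

*For a continuous record,*

$$
\epsilon(\Delta)\ge\frac2{L^2}\int_0^{\min(\Delta,L)}(L-t)\left[1-\frac{M(t)}{M(\Delta)}\right]^2dt .\tag{12}
$$

*Neither right-hand side can be multiplied by a constant larger than 1, even within the class (5).*

The inequalities are derived in Appendix D. Deep double wells saturate them at long lags (Appendix E). Eq. (11) also holds in the presence of white tracking errors, with $M$ the measured MSD and with no correction term (Appendix G).

## IV. Test of ergodicity

A test of ergodicity also requires an upper bound. Consider Eq. (5) with a confining convex potential of class $C^2$ and bounded curvature. No constant below depends on the size of that curvature, so arbitrarily steep walls are allowed. Let $\tau$ be the relaxation time of the trap, that is, the inverse spectral gap.

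*(iii) In every such trap, for all $\mathcal T>\Delta$,*

$$
\operatorname{Var}\overline{\delta x^2(\Delta)}\le260\,\frac{D^2\min(\Delta,\tau)^3}{L}.\tag{13}
$$

*Moreover, there is a numerical constant $c$ such that, for all $\mathcal T\ge2\Delta$,*

$$
\boxed{\;\frac12\,\frac{\theta(\Delta)}{L}\le\epsilon(\Delta)\le c\,\frac{\theta(\Delta)}{L}\;}\tag{14}
$$

The proof is in Appendix F. Eq. (14) extends the crossover (7) to all these traps, uniformly in the lag. Our value $c=5.2\times10^5$ is crude, and Eq. (13) is the form to use in practice. For comparison, the harmonic values of its prefactor are $16/3$ at short lags and $12$ at long lags.

Convexity cannot be dropped. In a deep double well $\theta$ stays bounded, whereas the long-lag value of $L\epsilon$ is at least of the order of the Kramers hopping time, by Eq. (12).

The two kinds of bound detect different failures.

A scatter above Eq. (13) excludes equilibrium motion in any single convex trap with the given $D$. An ensemble of beads with different MSDs, for example, has a variance that does not vanish as $\mathcal T\to\infty$, and it eventually violates Eq. (13). Neither the stiffness nor the shape of the trap needs to be known, since $\min(\Delta,\tau)\le\Delta$.

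A scatter below Eq. (8) excludes every equilibrium process as defined above, whatever its hidden variables. It therefore signals driving or inertia. As an illustration, take a square wave $x=\pm1$ with half-period $t_0$ and uniform random phase. Its statistics are invariant under time reversal, and $M(t)=4t/t_0$ is exactly linear for $t\le t_0$. Yet $\epsilon=0$ whenever $L$ is a multiple of $t_0$, in violation of Eq. (9).

## V. Conclusion

The link between the ergodic parameter and the MSD, previously obtained from Gaussian statistics, persists as an inequality for all equilibrium Markov dynamics. In one dimension we have obtained it with an optimal prefactor for finite, noisy records. In convex traps it fixes the entire crossover up to numerical factors.

Two constants remain undetermined. The best constant in Eq. (9) lies between 0.455 and 1, and we have not optimized the upper bounds. All results concern the true ensemble value of $\epsilon$, so an experimental comparison must also include the sampling error due to a finite number of records.

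## Appendix A: Projection of the squared displacement

We use an orthogonal decomposition in the spirit of Hoeffding [13] and of two-parameter martingales [14]. Sample the process with step $h$, label times by integers, and put $P=P_h$.

Let $E_{\le j}$, $E_{\ge i}$ and $E_{ij}$ denote conditional expectations given the states up to time $j$, from time $i$ on, and from $i$ to $j$. For $i\le j$, the Markov property gives

$$
E_{\ge i}E_{\le j}=E_{\le j}E_{\ge i}=E_{ij}.
$$

For $j-i\ge2$, define

$$
\Pi_{ij}=(E_{\ge i}-E_{\ge i+1})(E_{\le j}-E_{\le j-1})=E_{ij}-E_{i+1,j}-E_{i,j-1}+E_{i+1,j-1}.
$$

The two factors are commuting orthogonal projections. Factors of the same type with different indices are orthogonal to each other. Hence the $\Pi_{ij}$ are mutually orthogonal projections, and they annihilate constants. For any square-integrable path functional $\Phi$, Bessel's inequality gives

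$$
\operatorname{Var}\Phi\ge\sum_{j-i\ge2}\big\langle(\Pi_{ij}\Phi)^2\big\rangle .\tag{A1}
$$

The projection $\Pi_{ij}$ annihilates anything that depends only on times before $j$, or only on times after $i$. It therefore removes the squares in $(x_{m+K}-x_m)^2$. It also removes the cross term, unless $m\le i<j\le m+K$.

In that remaining case, the Markov property and detailed balance give

$$
E_{ij}(x_mx_{m+K})=(P^{i-m}x)(X_i)\,(P^{m+K-j}x)(X_j).
$$

With $\xi_u(y,y')=(P^ux)(y')-(P^{u+1}x)(y)$, we obtain

$$
\Pi_{ij}(x_{m+K}-x_m)^2=-2\,\xi_{i-m}(X_{i+1},X_i)\;\xi_{m+K-j}(X_{j-1},X_j).\tag{A2}
$$

Introduce the conditional covariance matrix

$$
\Gamma_{uv}(y)=\operatorname{Cov}\big[(P^ux)(X_1),(P^vx)(X_1)\,\big|\,X_0=y\big].
$$

It is positive semidefinite, and its entries are square-integrable because $\langle x^4\rangle<\infty$. Its mean is

$$
\bar\Gamma_{uv}=\langle xP^{u+v}x\rangle-\langle xP^{u+v+2}x\rangle=\tfrac12\big[M((u+v+2)h)-M((u+v)h)\big].\tag{A3}
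$$

Consider two windows, starting at $m$ and $m'$, that both contain $[i,j]$. Conditioning on $X_{i+1},\dots,X_{j-1}$ shows that the inner product of their projections (A2) is

$$
4\,\big\langle\Gamma_{i-m,\,i-m'}\;P^{\,j-i-2}\,\Gamma_{m+K-j,\,m'+K-j}\big\rangle .\tag{A4}
$$

## Appendix B: Derivation of the general lower bound

### 1. Reduction to a matrix problem

Take $h=\Delta/K$ and $N=\lfloor L/h\rfloor$, and set

$$
F_h=h\sum_{m=0}^{N-1}(x_{m+K}-x_m)^2 .
$$

Stationarity, mean-square continuity and the finite fourth moment imply that $x_t$ is continuous in fourth mean. Hence $F_h\to F$ in mean square as $K\to\infty$.

Fix $n\in\{0,\dots,K-2\}$ and let $j=i+K-n$. The windows containing $[i,j]$ start at $m=i-u$ with $0\le u\le n$. All of them occur in $F_h$ when $n\le i\le N-1$, which holds for at least $(L-\Delta)/h$ values of $i$.

Let $J$ be the matrix of the reversal $u\mapsto n-u$ on $\{0,\dots,n\}$. Define $Q(y)=(P_r\Gamma)(y)$ entrywise, with $r=(K-n-2)h/2$. Then $Q(y)$ is positive semidefinite and has mean $\bar\Gamma$. Splitting the propagator in Eq. (A4) into two equal halves gives

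$$
\big\langle(\Pi_{ij}F_h)^2\big\rangle=4h^2\big\langle\operatorname{tr}(QJQJ)\big\rangle .\tag{B1}
$$

The function $\operatorname{tr}(QJQJ)$ is not convex in $Q$, so we cannot simply replace $Q$ by its mean. We instead bound its square root by a linear function of $Q$.

### 2. A linear lower bound

Let $G=\operatorname{diag}(g_u)$ with $g_u>0$ and $g_ug_{n-u}=1$, so that $GJG=J$. Let $e$ be a unit vector with $Je=e$. Put

$$
R=G\left(\frac{1+J}2-ee^{\mathsf T}\right)G,\qquad H=J-R=G\left(ee^{\mathsf T}-\frac{1-J}2\right)G .
$$

The matrix $R$ is positive semidefinite, so $H\le J$.

The matrix $Q^{1/2}HQ^{1/2}$ is a positive matrix of rank at most one minus a positive semidefinite matrix. It thus has at most one positive eigenvalue, and

$$
\operatorname{tr}(QH)\le\big[\lambda_{\max}(Q^{1/2}HQ^{1/2})\big]_+\le\big[\lambda_{\max}(Q^{1/2}JQ^{1/2})\big]_+\le\big[\operatorname{tr}(QJQJ)\big]^{1/2}.
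$$

Jensen's inequality now gives $\langle\operatorname{tr}(QJQJ)\rangle\ge[\operatorname{tr}(\bar\Gamma H)]_+^2$. Together with Eqs. (A1) and (B1), this yields

$$
\operatorname{Var}F_h\ge4(L-\Delta)\,h\sum_{n=0}^{K-2}\big[\operatorname{tr}(\bar\Gamma J)-\operatorname{tr}(\bar\Gamma R)\big]_+^2 .\tag{B2}
$$

### 3. Continuum limit

Let $\alpha_u=(u+\frac12)/(n+1)$. Choose $g_u=g(\alpha_u)$ and $e_u\propto e(\alpha_u)$, where

$$
g(\alpha)=\Big(\frac{\alpha}{1-\alpha}\Big)^{1/4},\qquad e(\alpha)=\frac{[\alpha(1-\alpha)]^{-1/4}}{\sqrt\pi},\qquad a(\alpha)\equiv e(\alpha)g(\alpha)=\frac1{\sqrt{\pi(1-\alpha)}}.\tag{B3}
$$

Note that $\int_0^1e^2\,d\alpha=1$. As $h\to0$ with $nh\to\ell>0$, Eq. (A3) gives $\operatorname{tr}(\bar\Gamma J)\to\ell M'(\ell)$ and $\operatorname{tr}(\bar\Gamma R)\to\ell\rho(\ell)$, with

$$
\rho(\ell)=\tfrac12M'(\ell)+\tfrac12\int_0^1g(\alpha)^2M'(2\alpha\ell)\,d\alpha-\int_0^1\!\!\int_0^1a(\alpha)a(\beta)M'\big((\alpha+\beta)\ell\big)\,d\alpha\,d\beta .\tag{B4}
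$$

To justify this limit, note that concavity gives $\bar\Gamma_{uv}\le M(\infty)/[(n+1)(\alpha_u+\alpha_v)]$. The Riemann sums are therefore dominated by constant multiples of the integrable functions $g(\alpha)^2/\alpha$ and $a(\alpha)a(\beta)/(\alpha+\beta)$. We also have $\rho\ge0$, because $\bar\Gamma$ and $R$ are positive semidefinite.

Fatou's lemma applied to Eq. (B2) gives

$$
\operatorname{Var}F\ge4(L-\Delta)\,I,\qquad I=\int_0^\Delta\ell^2\big[M'(\ell)-\rho(\ell)\big]_+^2\,d\ell .\tag{B5}
$$

If $D$ is finite, $M'$ is bounded, and the same argument applies with $g=e=a=1$. For this choice $\rho(\ell)\to0$ and $M'(\ell)\to2D$ as $\ell\to0$. Thus $I\sim4D^2\Delta^3/3$, which proves Eq. (10).

### 4. Proof of Eq. (8)

Return to the choice (B3). Appendix C shows that

$$
\int_0^\Delta\rho(\ell)\,d\ell\le(1-A)\,M(\Delta).\tag{B6}
$$

For $t>0$, let $\chi(\ell)=\min(\ell^2/t^2,1)$. Integration by parts and the concavity of $M$ give

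$$
\int_0^t(1-\chi)M'\,d\ell=\int_0^t\frac{2\ell}{t^2}M(\ell)\,d\ell\le M(2t/3).
$$

We use $\rho\ge0$, Eq. (B6), and the Cauchy–Schwarz inequality with $\int_0^\infty\chi^2\ell^{-2}d\ell=4/(3t)$. This gives

$$
A\,M(\Delta)-M(2t/3)\le\int_0^\Delta\chi\,(M'-\rho)\,d\ell\le\Big(\frac{4I}{3t}\Big)^{1/2}.
$$

Setting $t=3s/2$ yields $I\ge\frac98s\,[A\,M(\Delta)-M(s)]_+^2$. With Eqs. (B5) and (2), this is Eq. (8).

## Appendix C: Analytical bound on the correction term

We prove Eq. (B6). Eq. (B4) can be written as

$$
\rho(\ell)=\tfrac12M'(\ell)-\int_0^2k(z)M'(z\ell)\,dz,\qquad k(z)=(a*a)(z)-\tfrac14\sqrt\omega,\qquad\omega=\frac z{2-z}.
$$

Direct integration gives $a*a=\frac2\pi\arcsin\omega$ for $z<1$, and $a*a=1$ for $1<z<2$. On $(0,1)$ the function $k$ is first negative and then positive, because $\arcsin\omega/\sqrt\omega$ is increasing. On $(1,2)$ it is first positive and then negative.

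The substitution $\alpha=1-p^2$, $\beta=1-q^2$, followed by polar coordinates, gives

$$
\int_0^2\frac{(a*a)(z)}z\,dz=\frac4\pi\int_0^1\!\!\int_0^1\frac{dp\,dq}{2-p^2-q^2}=\frac4\pi\int_0^{\pi/4}\ln\frac{2\cos^2\phi}{\cos2\phi}\,d\phi=\frac{4\mathcal G}\pi .
$$

Since $\int_0^2\sqrt\omega\,dz/z=\pi$, it follows that $\int_0^2k\,dz/z=A-\frac12$.

Integrating $\rho$ over $\ell$ shows that Eq. (B6) is equivalent to

$$
\int_0^2k(z)\,M(z\Delta)\,\frac{dz}z\ge\big(A-\tfrac12\big)M(\Delta).
$$

On $[0,2]$, the concave nondecreasing function $M(z\Delta)$ is a positive mixture of the functions $\min(z,s)$ with $0<s\le2$. It therefore suffices to show that

$$
\Psi(s)=\int_0^2k(z)\min(z,s)\,\frac{dz}z-\big(A-\tfrac12\big)\min(1,s)\ge0,\qquad0\le s\le2 .
$$

We have $\Psi(0)=\Psi'(0)=\Psi'(2)=0$, and $\Psi''(s)=-k(s)/s$ for $s\ne1$. The elementary integrals

$$
\int_0^1k\,dz=\frac4\pi-\frac34-\frac\pi8,\qquad\int_1^2\frac kz\,dz=\ln2-\frac\pi8,\qquad\int_0^2k\,dz=\frac4\pi-\frac\pi4
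$$

give

$$
\Psi(1)=\frac{4(1-\mathcal G)}\pi+\ln2-\frac34>0.05,\qquad\Psi(2)=\frac{4(1-\mathcal G)}\pi>0 .
$$

On $[0,1]$, $\Psi$ is first convex and then concave. The convex part starts with zero value and zero slope, so it is nonnegative. The concave part then has nonnegative endpoints.

On $[1,2]$, $\Psi$ is first concave and then convex. The convex part ends with zero slope, so it decreases to $\Psi(2)>0$. The concave part then has positive endpoints.

Hence $\Psi\ge0$ throughout, which proves Eq. (B6).

## Appendix D: Derivation of the one-dimensional bound

For an order-preserving process, every $P^ux$ is nondecreasing. Two nondecreasing functions of one real random variable have nonnegative covariance, by Chebyshev's inequality. Therefore $\Gamma_{uv}(y)\ge0$ for all $u$, $v$ and $y$.

Apply Appendix A with $h=\delta/2$ and $K=2k$ to

$$
\Phi=\sum_{n=0}^{N-1}(x_{2n+K}-x_{2n})^2,
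$$

where times are counted in units of $h$. Expand the right-hand side of Eq. (A1) as a sum over pairs of windows $n,n'$.

Put $d=|n-n'|$, $b=k-d$ and $f_u=\Gamma_{u,u+2d}$. A pair with $b\le0$ contributes nothing. For $b\ge1$, let $u$ be the distance from the later start to $i$, and let $v$ be the distance from $j$ to the earlier end. By Eq. (A4), the pair contributes

$$
4\sum_{\substack{u,v\ge0\\u+v\le2b-2}}\big\langle f_u\,P^{\,2b-2-u-v}f_v\big\rangle .
$$

Every term is nonnegative. We keep only those with $u,v\le b-1$. By self-adjointness, they form a square:

$$
4\Big\langle\Big(\sum_{u=0}^{b-1}P^{\,b-1-u}f_u\Big)^2\Big\rangle\ge4\Big(\sum_{u=0}^{b-1}\langle f_u\rangle\Big)^2=\big[M(\Delta)-M(d\delta)\big]^2 .
$$

In the last step the sum telescopes, by Eq. (A3). Summing over $n,n'$ and dividing by $N^2M(\Delta)^2$ proves Eq. (11). Letting $\delta\to0$, with the mean-square convergence noted in Appendix B, gives Eq. (12).

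## Appendix E: Optimality of the constants

**Two-state process.** Let $x=\pm1$ flip at rate $1/(2\tau)$. Then $M(t)=2(1-e^{-t/\tau})$ and $D=1/\tau$. The product $x_tx_{t+\Delta}$ is the parity of the number of flips in the window. The covariance of two squared displacements shifted by $t$ is therefore

$$
4\big[e^{-2|t|/\tau}-e^{-2\Delta/\tau}\big]_+ .
$$

For $\tau\ll\Delta\ll\mathcal T$, this gives $\mathcal T\epsilon\to\tau$ and $\theta\to\tau$. The constant in Eq. (9) thus cannot exceed 1.

**Double well.** Take $U=\beta k_BT(x^2-1)^2$ and let $C(t)=\langle x_0x_t\rangle$. Let $\Delta\to\infty$ at fixed $N$ and $\delta$. The two ends of the windows become independent copies of the process, and all moments are finite. Hence

$$
\operatorname{Var}\Phi\to2\operatorname{Var}\Big(\sum_nx_{n\delta}^2\Big)+4\sum_{n,n'}C(|n-n'|\delta)^2 .
$$

The lower bound on $\operatorname{Var}\Phi$ from Eq. (11) tends to the second term. The ratio of the two sides is therefore asymptotically at most

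$$
1+\frac{N\operatorname{Var}(x^2)}{2\langle x^2\rangle^2},
$$

which tends to 1 as $\beta\to\infty$.

The same argument applies to Eq. (12). There the first term is at most $2L^2\operatorname{Var}(x^2)\to0$. The second stays bounded away from zero, because $C(t)\ge\langle x^2\rangle-Dt$.

## Appendix F: Upper bound for convex potentials

Choose units with $D=1$, and write $V=U/k_BT$ and $p\propto e^{-V}$. We denote the norm in $L^q(p)$ by $\|\cdot\|_q$. We use the standard variational formula [15]

$$
\|f\|_{-1}^2\equiv\int_0^\infty\operatorname{Cov}(f,P_rf)\,dr=\sup_\varphi\frac{\operatorname{Cov}(f,\varphi)^2}{\|\varphi'\|_2^2}.
$$

### 1. Short lags

Write $Y=x_\Delta-x_0=Z+B$, where $Z=\sqrt2\,W_\Delta$ and $B=-\int_0^\Delta V'(x_s)\,ds$. Under time reversal $Y$ is odd and $B$ is even, as in the Lyons–Zheng decomposition [16]. So $Y+B$ has the same law as $-Z$. From $2Y=Z+(Y+B-2B)+(-B+B)$, or simply $2Y=(Y-B)+(Y+B)$, we get

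$$
\langle Y^4\rangle\le\langle Z^4\rangle=12\Delta^2 .
$$

Let $\mu(y)=\mathbb E_yY^2$. Two squared displacements shifted by $t$ have covariance at most $12\Delta^2$ if $t\le\Delta$. If $t>\Delta$, their covariance is $\operatorname{Cov}(\mu,P_{t-\Delta}\mu)\ge0$. Therefore

$$
\operatorname{Var}F\le2L\big(12\Delta^3+\|\mu\|_{-1}^2\big).\tag{F1}
$$

Take $\varphi$ with zero mean, and write $\varphi_t=\varphi(x_t)$. Time reversal gives $\langle YB(\varphi_0+\varphi_\Delta)\rangle=0$, so that

$$
\operatorname{Cov}(\mu,\varphi)=\tfrac12\langle Y^2(\varphi_0+\varphi_\Delta)\rangle=\langle YZ\varphi_0\rangle+\tfrac12\langle YZ(\varphi_\Delta-\varphi_0)\rangle .
$$

Since $\langle(\varphi_\Delta-\varphi_0)^2\rangle\le2\Delta\|\varphi'\|_2^2$, the last term is at most $\sqrt6\,\Delta^{3/2}\|\varphi'\|_2$ in absolute value.

For the first term, let

$$
v_s(y)=\partial_y\,\mathbb E_yx_s=\mathbb E_y\exp\Big(-\int_0^sV''(x_r)\,dr\Big),
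$$

which lies in $[0,1]$ by convexity. The martingale representation $x_\Delta=\mathbb E_yx_\Delta+\sqrt2\int_0^\Delta v_{\Delta-s}(x_s)\,dW_s$ gives

$$
\langle YZ\varphi_0\rangle=-2\int_0^\Delta\operatorname{Cov}(1-v_s,P_{\Delta-s}\varphi)\,ds .
$$

The propagator does not increase $\|\varphi'\|_2$. Hence

$$
\|\mu\|_{-1}\le\sqrt6\,\Delta^{3/2}+2\int_0^\Delta\|1-v_s\|_{-1}\,ds .\tag{F2}
$$

It remains to estimate $f=1-v_s$. This is the derivative of $b(y)=y-\mathbb E_yx_s$. Place a minimum of $V$ at the origin, and let $\mathcal I$ be the interval on which $|V'|\le s^{-1/2}$.

Start the process at $y\in\mathcal I$. If $x_s<y$, then $V'\le s^{-1/2}$ along the path since its last visit to $y$. Consequently

$$
y-x_s\le\sqrt s+\sqrt2\,\max_{r\le s}(W_r-W_s).
$$

Taking the mean, and arguing in the same way for $x_s>y$, we find $|b|\le c_0\sqrt s$ on $\mathcal I$, with $c_0=1+2/\sqrt\pi$. Thus $\int_{\mathcal I}f\,dy\le2c_0\sqrt s$.

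For $y$ to the right of $\mathcal I$ we have $\int_y^\infty p\le\sqrt s\,p(y)$, and similarly on the left. Since $0\le f\le1$ and $p$ decreases away from the origin, it follows that

$$
\int_y^\infty fp\le(2c_0+1)\sqrt s\,p(y)\quad(y\ge0),\qquad\qquad\langle f\rangle\le(2c_0+2)\sqrt s\,p(0).
$$

For $y,r\ge0$, convexity gives $V(y+r)-V(y)\ge V(r)-V(0)$. Therefore $\int_y^\infty p\le p(y)/p(0)$.

The function $S(y)=\int_y^\infty(f-\langle f\rangle)p$ is thus a difference of two nonnegative terms, each at most $(2c_0+2)\sqrt s\,p(y)$. The case $y\le0$ is symmetric. Since $\operatorname{Cov}(f,\varphi)=\int S\varphi'\,dy$, we conclude that

$$
\|1-v_s\|_{-1}\le(2c_0+2)\sqrt s<6.26\sqrt s .
$$

Eq. (F2) now gives $\|\mu\|_{-1}\le10.8\,\Delta^{3/2}$, and Eq. (F1) gives $\operatorname{Var}F\le260\,L\Delta^3$.

### 2. Long lags

Now choose the origin so that $\langle x\rangle=0$. Apply the Poincaré inequality $\operatorname{Var}\varphi\le\tau\|\varphi'\|_2^2$ to $x$, $x^2$ and $x^3$ in turn. This gives

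$$
\langle x^2\rangle\le\tau,\qquad\operatorname{Var}(x^2)\le4\tau^2,\qquad\langle x^4\rangle\le5\tau^2,\qquad\langle x^6\rangle\le50\tau^3 .
$$

In particular, $\operatorname{Var}\int_0^Lx_t^2\,dt\le8L\tau^3$.

Next consider the covariance of $x_0x_\Delta$ and $x_tx_{t+\Delta}$. For $0\le t\le\Delta$, it is at most

$$
\big\langle(xP_tx)\,P_{\Delta-t}(xP_tx)\big\rangle\le\|xP_tx\|_2^2\le\|x\|_6^3\,\|P_tx\|_2\le\sqrt{50}\,\tau^2e^{-t/\tau}.
$$

For $t>\Delta$, it is at most $\operatorname{Var}(xP_\Delta x)\,e^{-(t-\Delta)/\tau}\le5\tau^2e^{-(t-\Delta)/\tau}$. Therefore

$$
\operatorname{Var}\int_0^Lx_tx_{t+\Delta}\,dt\le2(\sqrt{50}+5)L\tau^3<24.2\,L\tau^3 .
$$

Adding the standard deviations of the three terms in $F$ gives

$$
\operatorname{Var}F\le\big(2\sqrt8+2\sqrt{24.2}\big)^2L\tau^3<260\,L\tau^3 .
$$

Both estimates hold at every lag. Restoring $D$ gives Eq. (13).

### 3. Proof of Eq. (14)

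Bobkov [17] proved that the Poincaré constant of a log-concave distribution on the line is at most twelve times its variance. In our notation, $D\tau\le12\operatorname{Var}x$. Hence

$$
M(\Delta)\ge2\operatorname{Var}(x)\,\big(1-e^{-\Delta/\tau}\big)\ge\frac D{10}\min(\Delta,\tau).
$$

Thus $\min(\Delta,\tau)\le20\,\theta$, and Eq. (13) gives the upper bound with $c=5.2\times10^5$.

For the lower bound, insert $M(t)/M(\Delta)\le t/\theta$ into Eq. (12) and use $\theta\le\Delta\le L$:

$$
\epsilon\ge\frac2{L^2}\int_0^\theta(L-t)\Big(1-\frac t\theta\Big)^2dt=\frac{2\theta}{3L}\Big(1-\frac\theta{4L}\Big)\ge\frac\theta{2L}.
$$

## Appendix G: Tracking error analysis

Suppose that the recorded positions are $x_{n\delta}+\nu_n$. The errors $\nu_n$ are independent of the motion and of each other. They are identically distributed, with zero mean, variance $\sigma_0^2$ and finite fourth moment, but they need not be Gaussian.

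Attach such an error to every point of the grid $h=\delta/2$, including the unobserved points. The pair (position, error) is again a stationary reversible Markov chain, so Appendix A applies to the observable $x+\nu$.

For $u\ge1$ we have $P^u(x+\nu)=P^ux$. The only change in $\Gamma$ is therefore the addition of $\sigma_0^2$ to $\Gamma_{00}$, and all entries remain nonnegative.

The derivation in Appendix D then holds unchanged. Eq. (11) is thus valid for the measured ergodic parameter and the measured MSD, which equals $M(t)+2\sigma_0^2$ for $t>0$ and vanishes at $t=0$. The value of $\sigma_0$ need not be known.
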